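\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Deformations and Einstein $\ab$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Einstein Finsler metrics $F=\a\phi(\b/\a)$ in dimension $n\geq3$ whose $1$-form has non-constant length, for an arbitrary smooth function $\phi$. They are of Randers type or are Ricci-flat square metrics, so each of them is a deformation of an Einstein Riemannian metric. For $1$-forms of constant length we show that a non-Randers Einstein metric has parallel $\b$, except possibly for a discrete set of lengths depending on $\phi$ and $n$.
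\end{abstract}

\section{Introduction}
A Finsler metric $F$ is called an \emph{Einstein metric} if its Ricci curvature satisfies $\Ric=\lambda(x)F^2$ for a function $\lambda$ on the manifold. S.-S. Chern asked whether every manifold carries one. Many of the known examples are \emph{$\ab$-metrics} $F=\a\phi(\b/\a)$, built from a Riemannian metric $\a$, a $1$-form $\b$ and a function $\phi$. Which $\ab$-metrics are Einstein is an open problem.

Two non-trivial families are known in dimension $n\geq3$. Bao and Robles described the Einstein Randers metrics $\a+\b$ by navigation on Einstein Riemannian manifolds \cite{BR}. Chen, Shen and Zhao characterized the Einstein \emph{square metrics} $(\a+\b)^2/\a$ \cite{CSZ}, and Shen and Yu showed that these come from Ricci-flat Riemannian metrics \cite{SY}.

The other results known to us restrict either $\phi$ or the geometry in advance. Cheng, Shen and Tian proved that an Einstein $\ab$-metric is Ricci-flat when $\phi$ is a polynomial of degree at least two \cite{CST}. Yang treated $\phi=(1+s)^p$ \cite{Ya}. Ricci-flat metrics of Douglas type were studied in \cite{SSZ,TC}, and Killing forms of constant length in \cite{CS}.

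In this paper $\phi$ is arbitrary. Our main result, Theorem \ref{main}, says that \emph{when the length $b$ of $\b$ is not constant and $n\geq3$, there are no Einstein $\ab$-metrics outside the two known families}. In particular $\lambda$ is constant, and it vanishes unless $F$ is of Randers type. On a closed manifold with non-zero Euler characteristic the hypothesis on $b$ can be dropped. There, an Einstein $\ab$-metric exists only if an Einstein Riemannian metric does (Corollary \ref{closed}).

The method can be described by a deformation resembling the $\b$-deformations with which Yu classified the projectively flat $\ab$-metrics \cite{Yu}. The first of them replaces $\a^2$ by $\a^2+\ka\b^2$, where $\ka$ is a function of $b$ (our $\ka$ is the negative of his). We let $\ka$ depend on the direction instead, so that the deformed metric is the Riemannian part of the Randers metric osculating $F$, and we then use $\ka$ as the independent variable. The deformation degenerates when $1+\ka b^2=0$. This never happens on the manifold. But the Einstein equation is algebraic in $b^2$, so it can be continued to the complex values of $b^2$ where it does happen, and there it has a pole which must cancel.

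Reading off tensor identities from complex zeros of denominators is a familiar device when $\phi$ is a polynomial, as in \cite{CST}. That a varying $b$ provides an extra parameter was used by Shen for projective flatness \cite{Sh2}. Moving $b^2$ in the complex plane, rather than the argument of $\phi$, is what allows $\phi$ to be merely smooth.

Section \ref{killing} deals with a special case, the Killing forms of constant length. Section \ref{osc} introduces the deformations and the form of the Einstein equation that we need. In Section \ref{general} the cancellation of the pole leads to two differential equations for $\phi$. They are solved in Section \ref{solutions}, and the classification follows in Section \ref{class}.

For constant $b$ we fall short of a complete answer. Theorem \ref{const} shows that a non-Randers Einstein metric has parallel $\b$ unless $b$ belongs to an exceptional set, which is finite in every range $b\geq b_1$ where $\phi$ is not of Randers type on $(-b_1,b_1)$. We do not know whether that set can be non-empty.

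\section{Preliminaries}\label{pre}
Throughout, $M$ is connected, $n=\dim M\geq3$ and $N=n-1$. The function $\phi$ is smooth and positive on an interval $(-b_o,b_o)$, and $b=\|\b\|_\a<b_o$. That $F=\a\phi(\b/\a)$ is a Finsler metric means \cite{ChS}
\begin{equation}\label{reg}
f:=\phi-s\phi'>0,\qquad f+(b^2-s^2)\phi''>0\qquad(|s|\leq b).
\end{equation}
As usual $r_{ij}$ and $s_{ij}$ are the symmetric and skew parts of $b_{i|j}$, and $r_j=b^ir_{ij}$, $s_j=b^is_{ij}$. An index $0$ denotes contraction with $y$. Thus $d(b^2)=2(r_0+s_0)$.

We use three known results, all for $n\geq3$.
\begin{itemize}
\item[(A)] \cite{BR} A Randers metric with navigation data $(h,W)$ is Einstein if and only if $h$ is Einstein and $W$ is an infinitesimal homothety of $h$. In this case $\lambda$ is constant.
\item[(B)] \cite{CSZ,SY} A Finsler metric $(\a+\b)^2/\a$ is Einstein if and only if $\bar\a=(1-b^2)^{3/2}\sqrt{\a^2-\b^2}$ is Ricci-flat and $\bar\b=(1-b^2)^2\b$ satisfies $\bar b_{i|j}=c\,\bar a_{ij}$ for a constant $c$. In this case $\lambda=0$.
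\item[(C)] \cite{Ya} If a Finsler metric $\sqrt{\a(\a+\b)}$ is Einstein, then $\a$ is Ricci-flat and $\b$ is parallel.
\end{itemize}

We encode $\phi$ by its \emph{profile}
\[
v=sf,\qquad q=\phi',\qquad\La=\phi f .
\]
Direct differentiation gives
\begin{equation}\label{profile}
f^2=\La-vq,\qquad d\La=q\,dv-v\,dq,\qquad v_s+s^2q_s=f .
\end{equation}
So $(v,q)$ is an immersed plane curve, and the profile determines $\phi$ through $s=v/f$, $\phi=\La/f$. Rescaling $F$, rescaling $\b$ and replacing $\a^2$ by $\a^2+k\b^2$ act by
\begin{equation}\label{group}
(v,q,\La)\longmapsto(c_1v,\;c_2q+c_3v,\;c_1c_2\La),\qquad c_1c_2\neq0 .
\end{equation}
We call these maps \emph{changes of expression}. By (\ref{profile}), the curve $(v,q)$ is a straight line exactly when $\phi=C_1\sqrt{1+ks^2}+C_2s$, that is, when $\phi$ is of \emph{Randers type}.

Where $b\neq0$ put $\e=b^{-2}$ and $E_0=\e\b^\sharp$, and let $E_1,\dots,E_N$ be an orthonormal frame of $\ker\b$. We always normalize a tangent vector $y$ by $\a(y)=f(s)$, where $s=\b(y)/\a(y)$. Then
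\[
F(y)=\La,\qquad F_y=y^\flat+q\b,\qquad y=w+vE_0\quad\text{with }w\in\ker\b .
\]
Put
\begin{equation}\label{pm}
p=F_y(E_0)=q+\e v,\qquad 2m=|w|^2=f^2-\e v^2=\La-pv .
\end{equation}
By (\ref{reg}), $p_s>0$. Hence $m$ is a function of $(\e,p)$, with $m_p=-v$ and $m_\e=v^2/2$. With $\sigma=v_p$ and $D=v^2+2m\sigma$ one finds
\begin{equation}\label{ids}
D=\frac{f^3}{p_s},\qquad D_p=2m\sigma_p,\qquad\La_p=p\sigma-v,\qquad 2m\La_p=pD-v\La .
\end{equation}

\section{Killing forms of constant length}\label{killing}
In this case the Einstein equation reduces to a linear ordinary differential equation. Cheng and Shen \cite{CS} studied it without requiring (\ref{reg}) in all directions. With (\ref{reg}) the solutions are rigid.

\begin{lemma}\label{kil}
Let $F$ be Einstein, with $r_{ij}=0$ and $b$ a positive constant. If $\phi$ is not of Randers type on $(-b,b)$, then $\b$ is parallel and $\a$ is Ricci-flat.
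\end{lemma}
\begin{proof}
Here $s_j=0$, so the spray is $G^i=G^i_\a+\a Qs^i{}_0$ with $Q=\phi'/f$ \cite{ChS}. With $\nu=s_{ij}s^{ij}$, Berwald's formula for the curvature gives
\[
\Ric=\Ric_\a+2\a Qs^i{}_{0|i}+\a^2Q^2\nu+2\{Q^2-(1+sQ)Q'\}\,s_{i0}s^i{}_0 .
\]
Since $\b$ is Killing of constant length, $s^i{}_{0|i}=\Ric_\a(\b^\sharp,y)$ and $\Ric_\a(\b^\sharp,\b^\sharp)=\nu$. By (\ref{pm}) and (\ref{ids}), the expression in braces is $\e+(p^2-\La^2/D)/2m$.

Suppose $\nu>0$ at some point. Choose a unit vector $e\in\ker\b$ with $\omega=|s_{ij}e^j|^2>0$, and average the Einstein equation over $w=\pm\sqrt{2m}\,e$. In terms of $Y=\La^2/2m$ and $\zeta=p^2/2m$ this gives
\[
\lambda Y=c_0+(\nu+2\omega)\zeta-2\omega Y/D
\]
with $c_0$ independent of $s$. By (\ref{ids}), $d\zeta/dY=1/D$ where $p\neq0$. So on each side of the zero of $p$,
\[
\zeta=c_1Y^{1+\nu/2\omega}+c_2Y+c_3 .
\]
As $s\to\pm b$ we have $Y\to\infty$, while $\zeta/Y=p^2/\La^2$ stays bounded. Hence $c_1=0$ and $D$ is constant. Then $\sigma$ is constant and $(v,q)$ is a straight line, a contradiction.

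Thus $\b$ is parallel and $\Ric=\Ric_\a(w,w)$. Taking $w=0$ gives $\lambda=0$.
\end{proof}

\section{Osculating deformations}\label{osc}
Let $\ka=dq/dv$ be the slope of the profile, a smooth map into the projective line. Where it is finite, put
\[
g=q-\ka v,\qquad\Gamma=f^2+\ka v^2 .
\]
Then
\begin{equation}\label{kappa}
\begin{gathered}
dg=-v\,d\ka,\qquad d\Gamma=v^2d\ka,\qquad\La=\Gamma+vg,\\
\Gamma=\frac{f^3}{v_s},\qquad\sigma=\frac1{\ka+\e},\qquad D=\sigma\Gamma .
\end{gathered}
\end{equation}
Where $v_s>0$, the Randers metric $\sqrt{\Gamma(\a^2+\ka\b^2)}+g\b$ agrees with $F$ to second order in the direction $y$. So $\a^2+\ka\b^2$ is the $\b$-deformation that osculates $F$, and $\ka$ is constant exactly for Randers type. The deformation degenerates when $\ka+\e=0$, which is where $\sigma$ has a pole.

We need only the singular structure of the Einstein equation. In local coordinates, let $\jmath$ be the list consisting of $\lambda(x)$, $b^2$, the $3$-jets at $x$ of $\e,E_0,\dots,E_N$, and the reciprocal of the determinant of the frame. The symbol $P_k$ denotes a universal polynomial in $\jmath,w,v,p,1/m,\sigma$ of degree at most $k$ in $\sigma$. It may change from one occurrence to the next. Put
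\[
\delta=\tfrac12\log D,\qquad\ell=\tfrac12\log\La,\qquad Z=r_{00}-2qs_0 .
\]

\begin{lemma}\label{formula}
For $|s|<b$ the Einstein equation has the form
\begin{multline}\label{E}
\e^2Z^2\big\{\delta_{pp}-\delta_p^2-N(\ell_{pp}-\ell_p^2)\big\}\\
+P_1\delta_p+P_1\ell_p+P_0\sigma_p+P_2+P_4/D=\lambda\La^2 .
\end{multline}
\end{lemma}
\begin{proof}
On $T^*M$ put $H=\frac12\sum_{a\geq1}\xi(E_a)^2-m(\e,\xi(E_0))$. Near $\xi=F_y$ its zero set is the unit cosphere bundle, and
\[
H_\xi=y,\qquad H_{\xi\xi}=\sum_{a\geq1}E_a^2+\sigma E_0^2 .
\]
Differentiate $F_y(H_\xi)=\xi$ along the cosphere. This shows that $F_{yy}$, as a form on $T_xM/\mathbb Ry$, is inverse to the restriction of $H_{\xi\xi}$ to the annihilator $y^\circ$ of $y$.

Let $u$ solve $H(x,du)=0$, with $du=F_y$ at the given point. Its Hessian there is subject only to $u_{ij}y^j=-H_{x^i}$. With $\vartheta=w^\flat/2m$ we choose
\[
u_{ij}=-H_{x^i}\vartheta_j-H_{x^j}\vartheta_i+H_{x^k}y^k\vartheta_i\vartheta_j ,
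\]
which is of type $P_0$. Let $V=H_\xi(x,du)$, and denote differentiation along $V$ by a dot. The gradient of the distance function $u$ is $V/\La$, and the angular metric is $\La F_{yy}(V)$. So the level sets of $u$ have shape operator $(S+\dot\ell)/\La$, where $S=\frac12F_{yy}^{-1}\mathcal L_VF_{yy}$. The Riccati equation \cite{Sh1} gives
\begin{equation}\label{ric}
\Ric(y)=-(\tr S)^{\cdot}-\tr S^2-N(\ddot\ell-\dot\ell^2).
\end{equation}

The determinant of $H_{\xi\xi}|_{y^\circ}$, relative to the volume defined by the frame and $y$, is $D$. Hence $\tr S=\dv V-\dot\delta$. The first derivatives of $V$ are of type $P_1$, and
\[
V^j\partial_jV^i=H_{\xi_ix^j}H_{\xi_j}-H_{\xi_i\xi_j}H_{x^j}.
\]
The third derivatives of $m(\e,p)$ are of type $P_2+P_0\sigma_p$. Taking the divergence of the last identity therefore gives $(\dv V)^\cdot=P_2+P_0\sigma_p$.

The space $y^\circ$ is the orthogonal sum of the annihilator $W$ of $\{E_0,w\}$ and the line spanned by $\eta=\b-v\vartheta$, whose squared length is $D/2m$. The operator $S$ corresponds to the form $-\frac12\mathcal L_VH_{\xi\xi}$ on $y^\circ$. In this form $\dot\sigma$ multiplies $E_0^2$, so it enters only the $(\eta,\eta)$ entry. The block on $W\times W$ is of type $P_1$, and the block on $W\times\{\eta\}$ is of type $P_2$. The remaining diagonal entry of $S$ is $\tr S$ minus the trace on $W$, that is, $-\dot\delta+P_1$. Hence
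\[
\tr S^2=\dot\delta^2+P_1\dot\delta+P_2+P_4/D .
\]

It remains to express the dots. The geodesic equation is $\nabla_y(y_i+qb_i)=q\,b_{j|i}y^j$. Contraction with $b^i$ gives $\dot v+b^2\dot q=Z$, that is, $p_s\dot s=\e Z$. So on functions of $(s,\e)$ the dot equals
\[
\e Z\,\partial_p+\dot\e\,\partial_\e,\qquad\partial_p=p_s^{-1}\partial_s ,
\]
with $\partial_\e$ taken at fixed $s$. We have $\partial_\e\ell=0$, $\partial_\e\delta=-\sigma/2$, $\partial_\e\sigma=-\sigma^2$ and $[\partial_\e,\partial_p]=-\sigma\partial_p$. Moreover $\dot\e$ is of type $P_0$, while $\ddot\e$ and $\dot Z$ are of type $P_1$. Substitution in (\ref{ric}) gives (\ref{E}).
\end{proof}

\section{General case}\label{general}
Fix an interval $I=(-b_1,b_1)$ on which $\phi$ is not of Randers type. For fixed $s\in I$, clear the denominators in (\ref{E}) and reduce modulo $|w|^2-2m$. The coefficients of the remainder are polynomials in $\jmath$. Let $\mathcal E$ be the complex algebraic set on which they vanish for all $s\in I$ and $\e b^2=1$.

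A real sphere of dimension $N-1\geq1$ is Zariski dense in its complex quadric. Therefore the jets of an Einstein metric, at points where $b\geq b_1$, belong to $\mathcal E$. Conversely, for every $\jmath\in\mathcal E$, equation (\ref{E}) holds for all complex $w$ with $|w|^2=2m$, provided $m\,p_s\neq0$.

\begin{lemma}\label{pole}
Let $s_*\in I$ be a point where $\ka$ is finite and $d\ka\neq0$. Let $\jmath\in\mathcal E$ satisfy $\e=-\ka(s_*)$. Then $r(w,w)=\theta|w|^2$ on $\ker\b$ for some number $\theta$, and at $s_*$
\begin{equation}\label{cancel}
\theta\,\Gamma+v^2r(E_0,E_0)=0,\qquad v\,r(E_0,w)=q\,s_0(w)\quad(w\in\ker\b).
\end{equation}
\end{lemma}
\begin{proof}
Put $t=s-s_*$. Then $p_s=v_s(\ka+\e)=ct+O(t^2)$ with $c\neq0$, and $2m=\Gamma\neq0$ at $s_*$. By (\ref{ids}),
\[
\delta_p\sim-\frac1{2ct^2},\qquad\delta_{pp}\sim\frac1{c^2t^4},\qquad\sigma,\ell_p=O(t^{-1}),\qquad\sigma_p,\ell_{pp}=O(t^{-3}),
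\]
and $1/D=O(t)$. Take $w=\sqrt{2m}\,e$ with $e$ a fixed complex unit vector. Then (\ref{E}) reads
\[
\frac{3\e^2Z^2}{4c^2t^4}=O(t^{-3}).
\]
So $Z$ vanishes at $s_*$ on the quadric $|w|^2=\Gamma$. The lemma states that the even and odd parts of $Z$ in $w$ vanish there.
\end{proof}

For the rest of this section and in the next one, assume that $F$ is Einstein and that $b>b_1$ and $db\neq0$ on some open set $U$. Shrink $U$ until the Zariski closure $\X\subset\mathcal E$ of $\jmath(U)$ is minimal. Then $\X$ is irreducible, since a finite union of closed sets covering $U$ has a member with interior points. The function $\e$ is non-constant on $\X$, so it takes all but finitely many complex values.

\begin{lemma}\label{two}
There is a non-constant rational function $R$ such that one of the equations
\begin{align}
f^2&=R(\ka)\,v^2,\tag{I}\label{I}\\
q&=R(\ka)\,v\tag{II}\label{II}
\end{align}
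holds wherever $s\in I\setminus\{0\}$ and $d\ka\neq0$. In case \eqref{I}, $Z=\theta\{f^2-R(-\e)v^2\}$ on $\X$, with $\theta\not\equiv0$. In case \eqref{II}, for some $a\geq1$ the coefficient of $w^a$ in the odd part of $Z$ is $2s_0(E_a)\{R(-\e)v-q\}$, with $s_0(E_a)\not\equiv0$.
\end{lemma}
\begin{proof}
Lemma \ref{pole} applies on infinitely many fibres of $\e:\X\to\CC$, and their union is Zariski dense. In particular $r(w,w)=\theta|w|^2$ on all of $\X$. Note also that a rational function on $\X$ which is constant on infinitely many fibres of $\e$ is a rational function of $\e$. Indeed, together with $\e$ it maps $\X$ onto a dense part of an irreducible plane curve of degree one over the $\e$-line.

Suppose $s_0(E_a)\not\equiv0$ for some $a$. By (\ref{cancel}), $r(E_0,E_a)/s_0(E_a)$ equals $(q/v)(s_*)$ on the fibre $\e=-\ka(s_*)$. So it has the form $R(-\e)$, and \eqref{II} holds. If $R$ were constant, $\ka$ would be too.

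Otherwise $s_0\equiv0$, and (\ref{cancel}) gives $r(E_0,w)\equiv0$. As $db\neq0$, we have $r(E_0,E_0)\not\equiv0$, hence $\theta\not\equiv0$. On the same fibres $r(E_0,E_0)/\theta=\e-s_*^{-2}$. So this quotient has the form $\e-R(-\e)$, with $R(\ka)=s^{-2}$. This is \eqref{I}, and the formula for $Z$ follows.
\end{proof}

Since $dq=\ka\,dv$ and $d(f^2)=-2v\,dq$, the two equations give respectively
\begin{equation}\label{dv}
\frac{dv}v=-\frac{dR}{2(R+\ka)},\qquad\frac{dv}v=\frac{dR}{\ka-R}.
\end{equation}
The denominators are $2\Gamma/v^2$ and $-g/v$, so they do not vanish identically.

\begin{lemma}\label{half}
On each of the intervals $(0,b_1)$ and $(-b_1,0)$, either $\ka$ is constant or $d\ka$ has no zero.
\end{lemma}
\begin{proof}
Let $s_1\in I\setminus\{0\}$ be an endpoint of a component of $\{d\ka\neq0\}$. As $s\to s_1$ in that component, $v$ has a non-zero limit and $q$ has a finite one. Hence the rational form (\ref{dv}) has no pole at $\ka(s_1)$, and neither has $dq=\ka\,dv$. So $(v,q)$ is an analytic function of $\ka$ up to the endpoint. Since $s\mapsto(v,q)$ is an immersion, $d\ka(s_1)\neq0$, a contradiction.
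\end{proof}

From now on we work on a half-interval where $d\ka\neq0$. There the profile is an analytic function of $\ka$. All the quantities in (\ref{E}) are expressed through $\ka$ and the profile by (\ref{pm}) and (\ref{kappa}).

\begin{definition}
A \emph{complex profile} is a triple $(v,q,\La)$ of holomorphic functions of $\ka$ on a domain in $\PP$, with $v$ non-constant, which satisfies $dq=\ka\,dv$, $d\La=q\,dv-v\,dq$, the equation of Lemma \ref{two}, and (\ref{E}) for all $\jmath\in\X$.
\end{definition}

Every analytic continuation of the given profile is a complex profile. The next lemma forbids three kinds of points on any of them.

\begin{lemma}\label{bad}
At a point $\ka_1$ of a complex profile where $v\neq0$, we have $\La\neq0$ and $(dv,dq)\neq(0,0)$. If $\ka_1\neq\infty$, we also have $\Gamma\neq0$.
\end{lemma}
\begin{proof}
Choose $\jmath\in\X$ generic. Then $\sigma$ is finite and $m\neq0$ at $\ka_1$. By Lemma \ref{two} we can choose $w=\sqrt{2m}\,e$ with $Z\neq0$ at $\ka_1$.

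Put $\tau=p-p(\ka_1)$, and let $k\geq1$ be its order of vanishing. Then $k\geq2$ exactly when $dv=dq=0$. The function $\sigma$ is a local coordinate at $\ka_1$, and $D_p=2m\sigma_p$. So both $\sigma-\sigma(\ka_1)$ and $D-D(\ka_1)$ have exact order $\tau^{1/k}$. Write $D\sim c\,\tau^{2i}$ and $\La\sim c'\tau^{2j}$, so that $2i\in\{0,1/k\}$ and $j\geq0$. All terms of (\ref{E}) outside the braces are $O(\tau^{-1})$. The expression in braces equals
\[
\{Nj(j+1)-i(i+1)\}\,\tau^{-2}+o(\tau^{-2}).
\]
If exactly one of $i,j$ is positive, this contradicts (\ref{E}). If both are positive, the last identity in (\ref{ids}) gives $\La_p\to0$. Then $2j>1\geq2i$, and we have a contradiction again. Thus $\La\neq0$ and $D\neq0$, and $D=\sigma\Gamma$ gives the claim about $\Gamma$.

Finally suppose $k\geq2$. Then $\delta_{pp}$ has exact order $\tau^{1/k-2}$. We have $\delta_p^2=O(\tau^{2/k-2})$ and $\ell_p=O(1)$, and $\ell_{pp}$ and all remaining terms are $O(\tau^{-1})$. So $\delta_{pp}$ cannot cancel.
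\end{proof}

\section{Solutions of Equations (I) and (II)}\label{solutions}
In this section we allow complex constants in (\ref{group}). Such changes of expression preserve the zeros of $v$ and of $\La$. We need a classical fact going back to Liouville.

\begin{lemma}\label{liou}
Let $h'=\chi$, where $\chi'/\chi\in\CC(z)$. If $h$ is algebraic over $\CC(z,\chi)$, then $h=c+\chi\rho$ with $c\in\CC$ and $\rho\in\CC(z)$.
\end{lemma}
\begin{proof}
The mean of the conjugates of $h$ over $\CC(z,\chi)$ is another primitive of $\chi$, so $h\in\CC(z,\chi)$. If $\chi$ is transcendental over $\CC(z)$, the derivation $\chi\partial_\chi$ commutes with $d/dz$. Then $\chi\partial_\chi h-h$ is constant, which gives the claim. If $\chi$ is algebraic, some power of it is rational. Expand $h$ in powers of $\chi$ and compare derivatives.
\end{proof}

\begin{lemma}\label{caseI}
In case \eqref{I} the profile is that of $(1+s)^2$, up to a change of expression.
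\end{lemma}
\begin{proof}
Let $\ka_1\in\PP$ be a critical point of $R$ with $R(\ka_1)$ finite. If $R+\ka$ vanishes at $\ka_1$, the zero is simple. So by (\ref{dv}) the profile continues holomorphically to $\ka_1$, with $v\neq0$. If $R+\ka$ vanishes there, then $\Gamma=0$. If not, and this includes $\ka_1=\infty$, then $dv=dq=0$. Both contradict Lemma \ref{bad}. Hence $\infty$ is the only possible critical value, and $R$ has degree one.

The pole of $R$ is the finite value $\ka_0$ of $\ka$ at $s=0$. By a change of expression we move a zero of $R+\ka$ to $\ka=0$. Then $s^{-2}=R=c\ka/(\ka-\ka_0)$ with $c\ka_0\neq0$. Since $\ka=\phi''/(f-s^2\phi'')$, this says
\[
\{1+(\ka_0-c)s^2\}\,\phi''=\ka_0f .
\]
This is a normal form of the equation that governs projective flatness in \cite{Sh2,Yu}. Using $f'=-s\phi''$ and rescaling, we get
\[
f=e^{-\ka_0s^2/2}\qquad\text{or}\qquad f=(1-s^2)^j,\quad j\neq0,-\tfrac12 .
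\]
In the second case, passing from $\a^2$ to $\a^2-\b^2$ and rescaling $\b$ replaces $j$ by $-\frac12-j$.

Call a point $s\in\CC$ \emph{ordinary} if $s\neq0$ and, in the second case, $s\neq\pm1$. At such a point $\ka$ is a local coordinate and $v\neq0$. By Lemma \ref{bad}, no branch of $\phi$ vanishes at an ordinary point.

We have $(\phi/s)'=-f/s^2$. If $\phi$ were transcendental over $\CC(s,f)$, then (\ref{E}), being rational in $s,f,\phi$, would hold for $\phi+Cs$ with every constant $C$. Some choice of $C$ would produce a zero at an ordinary point. So Lemma \ref{liou} gives $\phi=Cs+f\rho$ with $\rho$ rational, and
\begin{equation}\label{rho}
\rho-s\rho'-s\rho f'/f=1 .
\end{equation}
For the exponential $f$, a solution of (\ref{rho}) has no finite pole, and no polynomial is a solution. So $f=(1-s^2)^j$.

The even part of $\rho$ also solves (\ref{rho}). It can have finite poles only at $\pm1$, and only of order $j$. If $j$ is not a positive integer, it is therefore an even polynomial vanishing at $\pm1$, of some degree $d\geq2$. The leading term of (\ref{rho}) gives $2j=1-d$. Then $-\frac12-j=\frac d2-1$, which is a positive integer because $j\neq-\frac12$.

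We may thus assume that $j$ is a positive integer. Then $\phi$ is a polynomial of degree $2j$ with $\phi(0)\neq0$. Its zeros lie in $\{\pm1\}$, and each has order $j+1$ because $(\phi/s)'=-f/s^2$. So $2j$ equals $j+1$ or $2j+2$. Hence $j=1$ and $\phi=(1\pm s)^2$.
\end{proof}

\begin{lemma}\label{caseII}
In case \eqref{II} the profile is that of $\sqrt{1+s}$, up to a change of expression.
\end{lemma}
\begin{proof}
Primes now denote $d/d\ka$. We have $v=-g'$ and $\Gamma'=v^2$, and $A=g'/g=1/(\ka-R)$ is rational.

If $\Gamma$ were transcendental over $\CC(\ka,g)$, we could add any constant to $\La$ and obtain another complex profile. This would create a zero of $\La$ forbidden by Lemma \ref{bad}. So Lemma \ref{liou} gives $\Gamma=c+v^2\rho$ with $\rho$ rational. If $c\neq0$, then $g$ is algebraic. Otherwise we could multiply $g$ by any non-zero constant, keeping $c$ fixed, and again create such a zero. If $v^2$ is rational, we absorb $c$ into $\rho$.

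It follows that
\[
\psi=\frac{\Gamma}{gg'}=A\rho+\frac{cA}{v^2}
\]
is meromorphic on a compact $k$-sheeted cyclic cover $\Sigma$ of $\PP$. Here $k=1$ if $c=0$, and otherwise $k\geq2$ is the degree of $v^2$ over $\CC(\ka)$. The function $\psi$ is not constant, because it tends to infinity as $s\to0$. It satisfies
\begin{equation}\label{psi}
\La=(\psi-1)gg',\qquad d\psi=(1-2\psi)A\,d\ka-\psi\,\frac{dA}A .
\end{equation}
At a point of $\Sigma$ where $\psi$ is finite, $d\psi$ has no pole. This determines the value of $\psi$ at the following points.
\begin{itemize}
\item Over a multiple pole of $A\,d\ka$, $\psi=\frac12$.
\item Over a simple pole of $A\,d\ka$, where $g$ behaves like $(\ka-\ka_1)^\mu$, or like $\ka^\mu$ if the pole is $\infty$, we have $(2\mu-1)\psi=\mu$.
\item Over a finite zero of $A$, and over $\infty$ if $A\,d\ka$ is regular there, $\psi=0$.
\end{itemize}
At a finite point where $A$ is regular and non-zero, or has a simple pole with $\mu=1$, the profile is holomorphic and $v\neq0$. By Lemma \ref{bad}, $\psi\neq0,1$ there. Consequently, over finite points $\psi$ never equals $1$, and it vanishes only over zeros of $A$.

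So $\psi$ takes the value $1$ over $\infty$, and $\mu=1$ there. Every branch of the profile is then holomorphic at $\infty$ with $v\neq0$, hence with $\La\neq0$. By (\ref{psi}), $\psi-1$ has a simple zero on each of the $k$ sheets. Thus $\deg\psi=k$.

Consider a finite zero of $A$ of order $j$. On a sheet where $\Gamma=0$, the function $\psi$ has a zero of order $j+1$. On a sheet where $\Gamma\neq0$, it has a pole of order $j$. The first possibility occurs on at most one sheet, since the values of $\Gamma-c$ on the sheets differ by the $k$-th roots of unity. Let $\sum^*$ run over the zeros of $A$ where it does occur, and let $J$ be the total order of all finite zeros of $A$. Counting zeros and poles of $\psi$,
\[
k=\textstyle\sum^*(j+1),\qquad k\geq kJ-\sum^*j>k(J-1).
\]
Therefore $J=1$ and $k=2$.

The form $A\,d\ka$ now has one zero, hence three poles. They are simple because $g$ is algebraic. So
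\[
g=C(\ka-\ka_1)^{\mu_1}(\ka-\ka_2)^{\mu_2},\qquad\mu_1+\mu_2=1,
\]
and $4\mu_1$ is an odd integer because $k=2$. Assume $\mu_1>\frac12$. Over $\ka_1$ we have $\Gamma\to c\neq0$, so $\psi$ has a pole of order $4\mu_1-2$ on $\Sigma$. It has another pole over the zero of $A$. As $\deg\psi=2$, we get $\mu_1=\frac34$.

Change the expression so that $\ka_1=0$ and $\ka_2=1$, and write $\ka=3z^2/(1+3z^2)$. After rescaling,
\[
v=\frac{z^2-1}{\sqrt z},\qquad q=z^{3/2},\qquad d\La=2\,dz .
\]
The function $\La$ vanishes at one of the zeros of $v$, which we may take to be $z=-1$. Hence $\La=2(1+z)$ and $f^2=(1+z)^2(2-z)$. This gives
\[
s=\frac{z-1}{\sqrt{z(2-z)}},\qquad\phi^2=\frac4{2-z}=4\sqrt{1+s^2}\,\big(\sqrt{1+s^2}+s\big).
\]
So $F=2\sqrt{\tilde\a(\tilde\a+\b)}$ with $\tilde\a^2=\a^2+\b^2$.
\end{proof}

\section{Classification}\label{class}
We can now combine the two cases.

\begin{theorem}[Classification]\label{main}
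Let $F=\a\phi(\b/\a)$ be a Finsler metric on a connected manifold of dimension $n\geq3$, and suppose that $b$ is not constant. Then $F$ is Einstein if and only if one of the following holds.
\begin{enumerate}
\item $F$ is a Randers metric, possibly Riemannian, whose navigation data consist of an Einstein Riemannian metric and an infinitesimal homothety of it.
\item $F$ is a square metric
\[
F=\frac{\big(\sqrt{(1-\bar b^2)\bar\a^2+\bar\b^2}+\bar\b\big)^2}{(1-\bar b^2)^2\sqrt{(1-\bar b^2)\bar\a^2+\bar\b^2}},
\]
where $\bar\a$ is a Ricci-flat Riemannian metric, $\bar b=\|\bar\b\|_{\bar\a}<1$, and $\bar b_{i|j}=c\,\bar a_{ij}$ for a constant $c\neq0$.
\end{enumerate}
In the first case $\lambda$ is constant, and in the second $\lambda=0$.
\end{theorem}
\begin{proof}
Sufficiency and the statements on $\lambda$ are (A) and (B). Let $F$ be Einstein and put $b_+=\sup b$. If $\phi$ is of Randers type on $(-b_+,b_+)$, then (A) gives the first case.

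Otherwise take $b_1<b_+$ so close to $b_+$ that $\phi$ is not of Randers type on $I=(-b_1,b_1)$. Since $M$ is connected and $b$ is not constant, there is an open set where $b>b_1$ and $db\neq0$. By Lemmas \ref{half}, \ref{caseI} and \ref{caseII}, on one half of $I$
\begin{equation}\label{final}
\phi(s)=C\sqrt{1+ks^2}\;\phi_0\Big(\frac{c's}{\sqrt{1+ks^2}}\Big),\qquad\phi_0(t)=(1+t)^2\ \text{ or }\ \sqrt{1+t},
\end{equation}
with complex constants $C\neq0$, $c'\neq0$ and $k$. These constants are determined by the $2$-jet of $\phi$ at $0$, so they are real.

The function (\ref{final}) is analytic at $0$ and is not of Randers type. Hence $\ka$ is not constant on the other half of $I$ either. The same lemmas apply there, and they give the same function because the jets at $0$ agree. Letting $b_1\to b_+$, we find that (\ref{final}) holds on $(-b_+,b_+)$.

As $\phi$ is smooth and positive, $1+kb^2>0$ on $M$. So $\tilde\a=C\sqrt{\a^2+k\b^2}$ is a Riemannian metric, and $F=\tilde\a\phi_0(\tilde\b/\tilde\a)$ with $\tilde\b=Cc'\b$. The squared length of $\tilde\b$ is $c'^2b^2/(1+kb^2)$, which is not constant. Hence (C) excludes $\phi_0=\sqrt{1+t}$. For $\phi_0=(1+t)^2$ we apply (B) and invert the deformation, as in \cite{Yu}. This gives the second case. Here $c\neq0$, because $\bar b$ equals the length of $\tilde\b$.
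\end{proof}

\begin{corollary}\label{closed}
Let $M$ be closed and connected, with $n\geq3$. An Einstein $\ab$-metric on $M$ with non-constant $b$ is of Randers type. If $\chi(M)\neq0$, every Einstein $\ab$-metric on $M$ is of Randers type, and $M$ carries one if and only if it carries an Einstein Riemannian metric.
\end{corollary}
\begin{proof}
In the second case of Theorem \ref{main} the divergence of $\bar\b$ is the non-zero constant $nc$, which is impossible on a closed manifold. If $\chi(M)\neq0$, then $\b$ has a zero. So either $b$ is not constant, or $\b=0$ and $F$ is Riemannian. The last statement follows from (A).
\end{proof}

\section{Forms of constant length}\label{constant}
When $b$ is constant, a single metric no longer supplies a moving parameter. We recover one by considering together all Einstein metrics built with the same function $\phi$.

\begin{theorem}\label{const}
Let $n\geq3$, and let $\phi$ not be of Randers type on $(-b_1,b_1)$. There is a finite set $B\subset[b_1,b_o)$, depending only on $\phi$, $n$ and $b_1$, with the following property. An $n$-dimensional Finsler metric $\a\phi(\b/\a)$ whose $1$-form has constant length $b\in[b_1,b_o)\setminus B$ is Einstein if and only if $\a$ is Ricci-flat and $\b$ is parallel.
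\end{theorem}
\begin{proof}
If $\b$ is parallel, $F$ has the same spray as $\a$, which proves sufficiency.

Let $\mathcal J\subset\mathcal E$ be the set of jets, at points where $r_{ij}\neq0$, of all such Einstein metrics with constant $b\geq b_1$. Let $B$ be the set of their lengths. By Lemma \ref{kil} it suffices to show that $B$ is finite.

If $B$ is infinite, $\e$ is non-constant on some irreducible component $\X$ of the Zariski closure of $\mathcal J$. On $\X$ we have $r_j+s_j=0$. That is, $r(E_0,E_0)=0$ and $r(E_0,w)=-\e s_0(w)$. On the fibre $\e=-\ka(s_*)$, equations (\ref{cancel}) become
\[
\theta\,\Gamma(s_*)=0,\qquad g(s_*)\,s_0=0 .
\]
We have $\Gamma\neq0$, and $g\neq0$ on a dense subset of $\{d\ka\neq0\}$ because $dg=-v\,d\ka$. So $r_{ij}=0$ on infinitely many fibres, hence on all of $\X$. This is impossible, since $\X$ contains points of $\mathcal J$.
\end{proof}

Theorems \ref{main} and \ref{const} leave one question open in dimension $n\geq3$: whether an exceptional length $b\in B$ ever occurs. Dimension two is different, because there the metrics $\sqrt{\a(\a+\b)}$ of Lemma \ref{caseII} do include non-trivial Einstein metrics \cite{Ya}.

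\end{document}
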